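\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}

\title{Weak saturation in graphs: all possible limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $F$, the weak saturation number satisfies $\wsat(n,F)=c_Fn+o(n)$ for some constant $c_F$. We determine the set of these constants for every value $\delta$ of the minimum degree of $F$. A real number in $[\delta/2,\delta-1]$ occurs if and only if it is the infimum of a computable sequence of rationals. Previously, only rational values were known to occur. We also disprove the conjecture of Tuza that $\wsat(n,F)=c_Fn+O(1)$. In fact, there is a connected graph $F$ for which $\wsat(n,F)/n$ converges more slowly than at any computable rate.
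\end{abstract}

\section{Introduction}

Let $F$ be a graph with $v$ vertices, $\ell$ edges and minimum degree $\delta\geq2$. A graph on $n$ vertices is {\it weakly $F$-saturated} if it can be completed to $K_n$ one edge at a time so that each edge, when added, lies in a copy of $F$. The least number of edges in such a graph is the {\it weak saturation number} $\wsat(n,F)$, whose study goes back to Bollob\'as~\cite{Bol}. Alon~\cite{Alon} showed that the limit $c_F=\lim_{n\to\infty}\wsat(n,F)/n$ exists, and Tuza~\cite{Tuza} conjectured that $\wsat(n,F)=c_Fn+O(1)$.

Terekhov and Zhukovskii~\cite{TZ} proved that
\begin{equation}
\frac{\delta}{2}-\frac{1}{\delta+1}\leq c_F\leq\delta-1.
\label{eq:range}
\end{equation}
The lower bound had been stated in~\cite{FGJ}; see~\cite{Ter} for hypergraphs. They asked how the values of $c_F$ are distributed in this interval, and showed that an arithmetic progression with difference $\frac1{\delta+1}$ running through it is attained. The strongest answer so far is due to Ascoli and He~\cite[Theorems 1.2 and 1.3]{AH}. The values below $\delta/2$ are exactly the numbers $\delta/2-1/k$ with $k\geq\delta+1$ and $k\delta$ even, and every {\it rational} number in $[\delta/2,\delta-1]$ is attained. Ascoli and He also proved Tuza's conjecture when $c_F<\delta/2$. They left open whether $c_F$ is always rational.

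There is one more restriction on $c_F$. A real $\alpha$ is {\it upper semicomputable} if it is the infimum of a computable sequence of rationals or, equivalently, if the set of rationals greater than $\alpha$ is recursively enumerable. By~\cite[Claim 1.3]{TZ}, $\wsat(n,F)\geq c_F(n-v)+\ell-1$ for $n\geq v$. Hence
\begin{equation}
c_F=\inf_{n>v}\frac{\wsat(n,F)-\ell+1}{n-v},
\label{eq:inf}
\end{equation}
and $c_F$ is upper semicomputable. We prove that there are no further restrictions.

\begin{theorem}
Let $\delta\geq2$. A real number $\alpha$ equals $c_F$ for some graph $F$ with minimum degree $\delta$ if and only if one of the following holds:
\begin{itemize}
\item $\alpha=\delta/2-1/k$ for an integer $k\geq\delta+1$ with $k\delta$ even;
\item $\delta/2\leq\alpha\leq\delta-1$ and $\alpha$ is upper semicomputable.
\end{itemize}
\label{th:main}
\end{theorem}

Thus $\sqrt3$, $e$, $\pi$ and some uncomputable numbers are weak saturation limits. The answer has the same form as the description of entropies of multidimensional shifts of finite type by Hochman and Meyerovitch~\cite{HM}. In view of (\ref{eq:range}), (\ref{eq:inf}) and the results of Ascoli and He, Theorem~\ref{th:main} follows from the next statement, which also refutes Tuza's conjecture.

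\begin{theorem}
Let $\delta\geq3$, and let $\alpha\in(\delta/2,\delta-1)$ be irrational and upper semicomputable. There is a connected graph $F$ with minimum degree $\delta$ such that $c_F=\alpha$ and, for every $B$, the set of $n$ with $\wsat(n,F)\leq\alpha n+B$ has density zero.
\label{th:irr}
\end{theorem}

Moreover, the $o(n)$ in Alon's theorem admits no effective improvement, even for a single graph.

\begin{corollary}
For every $\delta\geq3$ there is a connected graph $F$ with minimum degree $\delta$ such that, for every computable nondecreasing unbounded $\omega:\mathbb N\to\mathbb N$ and all large enough $n$,
$$
\wsat(n,F)\geq c_Fn+\frac{n}{\omega(n)}.
$$
\end{corollary}

\begin{proof}
Chaitin's number $\Omega\in(0,1)$ is the supremum of a computable sequence of rationals, and a program that prints a rational within $2^{-k}$ of $\Omega$ has length at least $k-O(\log k)$~\cite{Cha}. Apply Theorem~\ref{th:irr} to $\alpha=\delta-1-\Omega/2$. We may assume that $\omega(n)\leq n$. Let $a_k\geq\alpha$ be the minimum of the fraction in (\ref{eq:inf}) over all $n$ with $\omega(n)<2^{k+1}$. It is printed by a program of length $O(\log k)$. If the desired inequality fails at a large $n$ with $2^k\leq\omega(n)<2^{k+1}$, then $a_k-\alpha=O(2^{-k})$. This is possible for only finitely many $k$.
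\end{proof}

In Section~\ref{sc:networks} we derive Theorem~\ref{th:irr} from two results on bounded-degree structures with local constraints. The first, proved in Section~\ref{sc:sim}, says that weak saturation can simulate any such constraints. The second, proved in Section~\ref{sc:density}, says that local constraints can force any upper semicomputable density. It relies on a quantitative form of the undecidability theorem behind the disproof of the Aldous--Lyons conjecture~\cite{BCLV,BCV}, which we derive in Section~\ref{sc:gap}. For algebraic $\alpha$ that section is not needed (Remark~\ref{rk:elementary}), so the existence of irrational limits and the failure of Tuza's conjecture have elementary proofs.

\section{Networks}
\label{sc:networks}

A {\it signature} consists of $d\geq1$ types of arrows and a finite set of colours. Each colour is either {\it light} or {\it heavy} and has a set of {\it slots}, which is a subset of $[d]\times\{\mathrm{in},\mathrm{out}\}$. A {\it network} $N$ is a finite set of coloured {\it points} joined by typed arrows; loops and parallel arrows are allowed. Every end of an arrow must occupy the corresponding slot of its point, and no slot is occupied twice. So the arrows of one type form a partial injection. A {\it defect} is an unoccupied slot. We write $|N|$, $h(N)$ and $\df(N)$ for the numbers of points, heavy points and defects.

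A {\it local class} $\cC$ is given by an integer $r\geq1$ and a list of forbidden connected networks with at most $r$ points. It consists of all networks with no induced subnetwork from the list.

Given integers $S_0,S_1,M_0,M_1$, let $S(N)=S_0(|N|-h(N))+S_1h(N)$, and define $M(N)$ in the same way.

\begin{theorem}
Fix a signature, $\delta\geq3$ and an irrational $\alpha\in(\delta/2,\delta-1)$. There is $\kappa>0$ with the following property. Let $S_0,S_1\geq1/\kappa$ be odd, let $|M_i-\alpha S_i|\leq\kappa$ for $i=0,1$, and let $\cC$ be any local class. Then there is a connected graph $F$ with minimum degree $\delta$ such that
\begin{enumerate}[(a)]
\item for every $N\in\cC$ there is $n=S(N)+O(\df(N)+1)$ with
$$\wsat(n,F)\leq M(N)+O(\df(N)+1);$$
\item for every large $n$ there are $N\in\cC$ and $t\geq\df(N)$ with $n=S(N)+O(t)$ and
$$\wsat(n,F)-\alpha n\geq M(N)-\alpha S(N)+\kappa t.$$
\end{enumerate}
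\label{th:sim}
\end{theorem}

The implicit constants may depend on $F$. It is essential that $\kappa$ does not depend on $\cC$.

\begin{theorem}
Let $W$ be a recursively enumerable set of pairs $(y,q)$, where $y$ is a binary string and $q\in\mathbb Q$. There are a signature and a constant $C$ with the following property. Suppose that $\{q:(y,q)\in W\}=\mathbb Q\cap(\beta,\infty)$ for some $y$ and $\beta\in(0,1)$, and put $K=(|y|+2)^C$. Then there is a local class $\cC$ such that
\begin{enumerate}[(a)]
\item some sequence of $N\in\cC$ has $|N|\to\infty$, $\df(N)=o(|N|)$ and $h(N)=(\beta+o(1))|N|$;
\item for every $N\in\cC$, we have $h(N)\geq\beta|N|-K\df(N)$, and $|N|$ is a sum of at most $K\df(N)$ integers of the form $\pm2^j$.
\end{enumerate}
\label{th:density}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
Let $W$ consist of the pairs $(y,q)$ such that $y$ encodes positive integers $S_0,S_1,M_0,M_1$ in binary, and either $q\geq1$, or $0<q<1$ and
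$$
\frac{(1-q)M_0+qM_1}{(1-q)S_0+qS_1}>\alpha.
$$
This set is recursively enumerable. Take the signature and $C$ from Theorem~\ref{th:density}, and then $\kappa$ from Theorem~\ref{th:sim}.

Let $m/s$ be a continued fraction convergent of $\alpha$ with $s$ odd and large. By Dirichlet's theorem there are integers $m'$ and $1\leq s'\leq s/4$ with $|m'-\alpha s'|\leq4/s$. Since convergents are best approximations, $|m-\alpha s|<|m'-\alpha s'|$. So the two pairs $(s\pm2s',m\pm2m')$ can be named $(S_0,M_0)$ and $(S_1,M_1)$ in such a way that $w_i=M_i-\alpha S_i$ satisfy $w_0<0<w_1$. Both $S_i$ are odd and at least $s/2$. Moreover, $|w_i|\leq12/s$ and $|y|=O(\log s)$. Fix $s$ so large that Theorem~\ref{th:sim} applies and $(w_1-w_0)K\leq\kappa/2$.

Theorem~\ref{th:density} applies with $\beta=-w_0/(w_1-w_0)$ and gives $\cC$. Theorem~\ref{th:sim} then gives $F$. Note that
$$
M(N)-\alpha S(N)=(w_1-w_0)(h(N)-\beta|N|).
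$$
Parts (a) of the two theorems give $c_F\leq\alpha$. Parts (b) give $\wsat(n,F)-\alpha n\geq\kappa t/2\geq0$. Hence $c_F=\alpha$.

Fix $B$, and suppose that $n$ is large and $\wsat(n,F)\leq\alpha n+B$. Then $t=O(1)$ and $h(N)=\beta|N|+O(1)$, so $n=((1-\beta)S_0+\beta S_1)|N|+O(1)$. Here $|N|$ is a sum of $O(1)$ terms $\pm2^j$. Such sums take only $k^{O(1)}$ values modulo $2^k$, so these $n$ have density zero.
\end{proof}

\section{Proof of Theorem~\ref{th:sim}}
\label{sc:sim}

We represent points and arrows by gadgets that cost almost exactly $\alpha$ edges per vertex, and show that any unintended use of a gadget costs noticeably more. Counting the edges that meet a set of new vertices is the idea behind the parameter $\gamma$ of~\cite{TZ}. We borrow two devices from~\cite{AH}: tuning a density by spreading edges evenly around a cycle, and combining many graphs into one $F$ whose unused part is embedded in a large clique.

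\subsection{The construction}

Let $\Delta=\lfloor2\alpha\rfloor\geq\delta$ and $\varphi=\Delta+1-2\alpha\in(0,1)$. A {\it gadget} is a graph whose vertices are a {\it body} and a few {\it terminals}, namely one {\it hub} and one or two {\it ports}. There is a type of gadget for each colour, called a {\it node}, with one port. For each type of arrow there are two types of gadget, called {\it links}: one with a tail port and a head port, and one with a single port, used for loops. We prescribe the degrees of the ports of all types to be pairwise distinct positive multiples of $P_0=\lceil100(\alpha+1/\varphi)\rceil$.

The {\it piece} of a link is its body. The piece of a node is its body together with its port. The {\it size} of a gadget is the number of vertices in its piece, and its {\it price} is $m-1$, where $m$ is its number of edges. We require that
\begin{equation}
|\text{price}-\alpha\cdot\text{size}|\leq1/10,
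\label{eq:price}
\end{equation}
and that the number $s$ of body vertices is even and large in terms of $\alpha$ and the signature.

Given such $s$ and $m$, put $\mu=m-\alpha s$ and $2k=(\Delta+1)s-2m=\varphi s-2\mu$. The body is $\mathbb Z_s$. Choose $2k$ {\it inner} vertices $z_0,\ldots,z_{2k-1}$, listed in cyclic order, so that the number of them in any arc $A$ differs from $2k|A|/s$ by less than 1. Call the other body vertices {\it outer}. The edges are:
\begin{itemize}
\item the cycle on $\mathbb Z_s$, and the {\it chords} $z_iz_{i+3}$ for even $i\in\mathbb Z_{2k}$;
\item a $(\Delta-3)$-regular circulant graph on $\mathbb Z_s$ with steps in $(s/2-\Delta,s/2]$;
\item one edge from each outer vertex to a terminal.
\end{itemize}
The neighbours of a port of degree $P$ are chosen with gaps at most $2s/P$ along the cycle. The remaining outer vertices are joined to the hub, whose degree exceeds all port degrees by at least $2P_0$ since $s$ is large. Every body vertex has degree $\Delta$, and there are $m$ edges.

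We now fix the parameters. In Section~\ref{sc:lower} we define $\eta\in(0,1/10)$, which depends only on $\alpha$. Since $\alpha$ is irrational, we can give all links the same large size $s^*\equiv0\pmod 4$ and the same even price $m^*$, with
$$
0<\lambda:=m^*-\alpha s^*\leq\eta/(d+1).
$$
The node of a colour with $j$ slots has size $S_i-js^*/2$ and price $M_i-jm^*/2$, where $i=0$ for light colours and $i=1$ for heavy ones. If $\kappa\leq\lambda/(8d+8)$ is small enough, then the bodies of nodes are even and large, and (\ref{eq:price}) holds.

Let $Q$ be a clique on $\Delta+6$ vertices, two of which are $q_0$ and $q_1$. For a network $B$, the graph $G(B)$ consists of $Q$, a node for each point and a link for each arrow. The ports are the points of $B$, every hub is $q_0$, and the bodies are disjoint. The following finitely many graphs are called {\it rules}.
\begin{enumerate}[(R1)]
\item $Q$ with one more vertex, joined to $\delta$ vertices of $Q$.
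\item $G(B)$, where $B$ is a single point, or a single arrow with its ends.
\item $G(B)+uq_1$. Here $B\in\cC$ has a root $o$, all its points are within distance $r$ of $o$, those at distance less than $r$ have no defects, and $u$ is any vertex in the piece of the node of $o$.
\item $Q$ with one link, whose terminals lie in $Q\setminus\{q_1\}$, and an edge $uq_1$, where $u$ is any vertex of its body.
\end{enumerate}
We call $uq_1$ the {\it flag}. The graph $F$ is the union of all the rules, which share $Q$ and are otherwise disjoint. It is connected and has minimum degree $\delta$.

\subsection{The upper bound}

Let $N\in\cC$. Take $G(N)$, extend $Q$ to a clique on $|V(F)|$ vertices (the {\it core}), and delete one edge from every gadget. For every point at distance less than $r$ from a point with a defect, join each vertex in the piece of its node to $\delta-1$ core vertices. This graph has $S(N)+O(\df(N)+1)$ vertices and $M(N)+O(\df(N)+1)$ edges.

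A copy of a rule whose clique $Q$ lies in the core extends to a copy of $F$, so we may add any edge that completes such a copy. By (R1), a vertex with $\delta-1$ neighbours in the core can be joined to the whole core and included in it. Use (R2) to restore first the nodes and then the links. For each point that received no extra edges, apply (R3) to its ball of radius $r$, with $\delta-1$ different choices of $q_1$. Now the pieces of all nodes can be included in the core. Finally, (R4) does the same for the links. This proves (a).

\subsection{The lower bound}
\label{sc:lower}

Regard $Q$, and the extra vertex of (R1), as pieces too. The edges {\it owned} by a piece are, respectively, the edges of its gadget, the edges of $Q$, or the $\delta$ edges at the extra vertex. The pieces partition the vertices of a rule, and no edge is owned twice. For a subset $S$ of a piece, let $\psi(S)$ be the number of owned edges that meet $S$, minus $\alpha|S|$. The two lemmas of this section are proved in Section~\ref{sc:lemmas}.

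\begin{lemma}
Let $S$ be a nonempty subset of a piece. If $S$ is the whole piece of a gadget, then $\psi(S)\geq9/10$. Otherwise $\psi(S)\geq1+\varphi/4$. The owned edges join $S$ to at most $C_0\psi(S)$ vertices outside $S$, where $C_0\geq2$ depends only on $\alpha$.
\label{lm:pieces}
\end{lemma}

Let $H$ be a weakly $F$-saturated graph on $n$ vertices. For every added edge, choose a copy of a rule that contains it and is present when it is added. We go through these copies in order and maintain a graph $G$, on the vertices used so far, that contains all the copies seen so far. It has the following form.
\begin{itemize}
\item The used vertices are partitioned into {\it dead} vertices and the pieces of {\it living} gadgets. The ports of living nodes are called {\it living points}.
\item The hub of a living gadget is dead. Each port of a living link is a dead vertex or a living point, and at least one is a living point.
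\item $G$ is the union of the living gadgets and the complete graph on the dead vertices.
\end{itemize}
To {\it kill} a living point is to declare dead the piece of its node, and also the bodies of all links left without a living port. This only adds edges to $G$.

Living body vertices have degree $\Delta$ in $G$, and living points are adjacent only to living body vertices. Consequently,
\begin{equation}
\text{for any pair $e$, every copy of $Q$ in $G+e$ consists of dead vertices.}
\label{eq:dead}
\end{equation}

\begin{lemma}
Let $R$ be a copy of a rule on used vertices with exactly one edge $e$ outside $G$. Then $R$ is of type (R3), $e$ is its flag, and its root is a living point. Every living point in $R$ is a point of $B$ of the same colour, and all links of $R$ at this point are living links, with the same types and ports.
\label{lm:rigid}
\end{lemma}

Let $R$ be the next copy, $S$ its set of unused vertices, and $\nu$ the number of its {\it new} edges, that is, edges outside $G$. If $\nu=0$, we do nothing. Otherwise at least $\nu-1$ new edges belong to $H$, because all previously added edges lie in $G$. We charge $\nu-1$ of them to this step, and call $x=\nu-1-\alpha|S|$ its {\it excess}. All edges of $R$ that meet $S$ are new, so
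\begin{equation}
x+1=\sum_Y\psi(S\cap Y)+\nu',
\label{eq:excess}
\end{equation}
where $Y$ runs over the pieces of $R$ and $\nu'\geq0$ counts the remaining new edges. If $x<\varphi/4$, then Lemma~\ref{lm:pieces} leaves three possibilities.
\begin{enumerate}
\item $S$ is the piece of a node, and the new edges are exactly the edges of this node. Its hub is dead by (\ref{eq:dead}). We declare the node living and say that its point is {\it born}.
\item $S$ is the body of a link, and the new edges are exactly the edges of this link. Then $x=\lambda$, and the hub is dead. The ports have degree greater than $\Delta$ in $G$, so each is dead or a living point. The link has two ends, also when it is a loop. An end is {\it attached} to its port if the port is living at this moment, and is {\it loose} otherwise. If both ends are loose, we declare the body dead. Otherwise we declare the link living.
\item $S=\varnothing$ and $\nu=1$. Then $x=0$ and Lemma~\ref{lm:rigid} applies. We kill the root, and say that it is killed {\it regularly}.
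\end{enumerate}

If $x\geq\varphi/4$, the step is {\it irregular}. By Lemma~\ref{lm:pieces} and (\ref{eq:excess}), at most $C_0(x+1)$ previously used vertices are ends of new edges. Each of them can be made dead by killing at most two points. We do so, and declare $S$ dead. If $j$ points were killed, then $1+j\leq(2C_0+1)(1+4/\varphi)x$. Thus
$$
x\geq\eta(1+j),\qquad\text{where }\ \eta=\frac1{(2C_0+1)(1+4/\varphi)}.
$$
In all cases the updated $G$ contains $R$, so no edge is charged twice.

At the end, every pair outside $G$ is an uncharged edge of $H$. Each unused vertex, and each body vertex of a living node, meets at least $n-1-\Delta$ such edges. For large $n$ these edges pay $\alpha+\eta$ for every unused vertex and $\eta$ for every living point. We count each unused vertex as one more irregular step, and regard the remaining points as killed irregularly.

For a point $p$ that was born, let $d(p)\leq2d$ be its number of slots and $\deg p$ the number of link ends ever attached to it. Let $w(p)=M_i-\alpha S_i$, with $i$ determined by its colour. Let $\chi(p)=1$ if $p$ was killed irregularly, and $\chi(p)=0$ otherwise. The birth of $p$ has excess $w(p)-d(p)\lambda/2$. If there are $t_1$ loose ends and $t_2$ irregular steps, then summing the excesses gives
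\begin{equation}
|E(H)|-\alpha n\geq\sum_p\left[w(p)+\frac\lambda2(\deg p-d(p))+\eta\chi(p)\right]+\frac\lambda2t_1+\eta t_2.
\label{eq:total}
\end{equation}

By Lemma~\ref{lm:rigid}, a regularly killed point has an attached end for each of its slots. Let $N$ consist of the regularly killed points with $\deg p=d(p)$, with an arrow for each link that has both ends attached to such points. This is a network. For $p\in N$ the bracket in (\ref{eq:total}) equals $w(p)$. For $p\notin N$ it is at least $\kappa(1+\deg p)$. Indeed, if $\chi(p)=0$, then $\deg p>d(p)$ and the bracket is at least $\frac\lambda4(\deg p-d(p))\geq\frac{\lambda(1+\deg p)}{8d+8}$. If $\chi(p)=1$, it is at least $\frac\lambda2\deg p+\lambda-\kappa$. Put
$$
t=t_1+t_2+\sum_{p\notin N}(1+\deg p).
$$
Then $|E(H)|-\alpha n\geq M(N)-\alpha S(N)+\kappa t$. Every defect of $N$ comes from a link whose other end is loose or attached outside $N$, so $\df(N)\leq t$. Counting the vertices by the step at which they were first used gives $n=S(N)+O(t)$.

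It remains to check that $N\in\cC$. Let $T\subset N$ be connected with $|T|\leq r$, and consider the step at which the first point $o$ of $T$ is killed, by a rule with network $B$. Suppose that $p\in T$ is living at this step and is a point of $B$ at distance less than $r$ from $o$. It has no defects in $B$, and $\deg p=d(p)$. By Lemma~\ref{lm:rigid}, its links in $B$ are therefore all the links ever attached to it. So its neighbours in $T$ have already been born and are points of $B$. They are living by the choice of $o$. By induction on the distance from $o$, the set $T$ induces the same network in $N$ and in $B$. Since $B\in\cC$, this network is not forbidden. This proves (b). \qed

\subsection{Proofs of the lemmas}
\label{sc:lemmas}

Let $S$ be a nonempty proper subset of a body. Suppose that it consists of $a$ arcs and that $\partial$ edges, of which $c$ are chords, join it to the rest of the body. Thus $\partial\geq2a+c$. Let $b$ and $b'$ be the numbers of inner vertices in $S$ and outside $S$. Summing degrees, and using $b<2k|S|/s+a$, we get
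\begin{equation}
\psi(S)=\frac{\varphi|S|-b+\partial}{2}>\frac{\partial-a}{2}+\mu\frac{|S|}{s}.
\label{eq:psi}
\end{equation}

\begin{claim}
If $a+c\leq2$, then $\min\{b,b'\}\leq2a+c-2$.
\label{cl:cut}
\end{claim}

\begin{proof}
Let $a=1$. If $\min\{b,b'\}\leq3$, the side with fewer inner vertices contains no chord, so $c=\min\{b,b'\}$. Otherwise each end of the arc is spanned by its own cut chord, contrary to $c\leq1$.

Let $a=2$ and $c=0$. Contracting the chords turns the cycle $z_0z_1\ldots z_{2k-1}$ into the square of a $k$-cycle, in which $S$ defines a cut with at most four edges. Suppose that both sides have at least two vertices. If they are intervals, the cut has six edges. Otherwise it has at least four edges of length one and, as $k$ is large, either more of those or an edge of length two. So one side has at most one vertex, that is, $\min\{b,b'\}\leq2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:pieces}]
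For $S\subset Q$ we have $\psi(S)\geq(\frac{\Delta+5}{2}-\alpha)|S|>2$. For the extra vertex of (R1), $\psi=\delta-\alpha\geq1+\varphi/2$, because $\Delta+1\leq2\delta-2$. For the whole piece of a gadget, and for the whole body of a node, use (\ref{eq:price}). For the port of a node alone, $\psi=P-\alpha\geq P/2$. In all these cases the bound on neighbours is immediate.

Let $S$ be a nonempty proper subset of a body. If $a+c\geq3$, then (\ref{eq:psi}) gives $\psi(S)>3/2$. Otherwise apply Claim~\ref{cl:cut}. If $b\leq2a+c-2$, then $\psi(S)\geq1+\varphi/2$. If $b'\leq2a+c-2$, then $s-|S|=O(1/\varphi)$, and $\psi(S)>1/2+\mu|S|/s\geq5/4$ since $\mu\geq9/10$. In addition, $\psi(S)\geq\partial/4$, and $S$ has at most $\partial+3$ outside neighbours.

Finally, add to such a set $S$ the port $p$ of a node. Let $p$ have degree $P$ and $j$ neighbours outside $S$. The spacing of these neighbours gives $1-|S|/s\leq2(j+a)/P$. Since $P\geq16\mu$ and $\mu-\alpha\geq9/10$,
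$$
\psi(S\cup\{p\})=\psi(S)+j-\alpha>\frac{\partial-a}{2}+\frac9{10}-\frac{j+a}{8}+j\geq\frac9{10}+\frac{3\partial}{16}+\frac{7j}{8}>\frac54.
$$
This set has at most $\partial+j+1$ outside neighbours.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rigid}]
By (\ref{eq:dead}), the clique $Q$ of $R$ is dead. Some end of $e$ is not dead, and such a vertex has at most one dead neighbour in $G$. As $\delta\geq3$, $R$ is not of type (R1). So the body vertices of $R$ have degree at most $\Delta+1$, and all its other vertices have larger degree.

We show that {\it every living gadget $A$ whose body meets $R$ is a gadget of $R$, with the same type and terminals}. Let $U$ be the intersection of its body with $V(R)$. Every $u\in U$ has degree at most $\Delta+1$ in $G+e$, so it is a body vertex of $R$. Its $\Delta$ gadget edges in $R$ lie among $e$ and its $\Delta$ edges in $A$. Call an edge of $A$ that meets $U$ {\it lost} if it is not a gadget edge of $R$. A vertex of $U$ meets at most one lost edge, and meets none unless it is an end of $e$. So at most two edges are lost. No lost edge has both ends in $U$, as it would coincide with $e$.

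Suppose that $U$ is not the whole body. The edges from $U$ to the rest of the body are lost, so $\partial=2$, $a=1$ and $c=0$. By Claim~\ref{cl:cut}, either $U$ or its complement is an arc of outer vertices. Such an arc has fewer than $s/(2k)<1.2/\varphi$ vertices. If it is $U$, then (\ref{eq:psi}) gives $\psi(U)<1.6$ in $A$. Two edges of $A$ at $U$ are absent from $R$ and only $e$ is added, so fewer than $\alpha|U|+0.6$ edges of $R$ meet $U$. This contradicts Lemma~\ref{lm:pieces}, applied to the pieces of $R$.

Hence, in every case, $U$ misses fewer than $2/\varphi$ body vertices of $A$. It is connected by edges that are not lost, so it lies in the body of a single gadget $A'$ of $R$. Each terminal of $A$ keeps all but at most $2/\varphi+2$ of its edges from $A$. It therefore has degree greater than $\Delta+1$ in $R$, and is a terminal of $A'$. Now only $e$ could join $U$ to the rest of the body of $A'$. That body is 2-edge-connected, so it equals $U$.

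The degrees of a terminal in $A$ and in $A'$ differ by less than $P_0$. By the choice of the degrees, $A$ and $A'$ have the same type, and each terminal plays the same role in both. In particular, $U$ is the whole body of $A$, and all degrees in $A$ and $A'$ agree. As $A'\subset A+e$, and replacing one edge by another changes some degree, $A'=A$.

A living point $p$ in $R$ meets an edge of $R$ other than $e$. This edge leads to a living body, so $p$ is a port of a gadget of $R$. Since $p\notin Q$, it is a point of $B$. Every gadget of $R$ with port $p$ has an edge at $p$ other than $e$, so it is a living gadget. This gives the assertions on colours and links.

We have shown that all gadget edges of $R$ at vertices that are not dead belong to $G$. So $e$ is a flag $uq_1$, and $u$ is not dead. The rule is not of type (R4), because a living link has a living port. Thus it is of type (R3), and its root is living.
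\end{proof}

\section{Proof of Theorem~\ref{th:density}}
\label{sc:density}

A {\it test} consists of a list of words in some generators and their inverses, and a Boolean circuit. A {\it model} is a finite nonempty set $X$ with a permutation for each generator and a binary label of a prescribed length on each element. An element $z$ {\it passes} if the circuit accepts the following data: for each listed word $w$, the label of $wz$ and the truth value of $wz=z$. We prove the next theorem in Section~\ref{sc:gap}.

\begin{theorem}
For every recursively enumerable set $\mathcal U$ of strings there are an integer $c$ and a polynomial-time algorithm that maps a string $u$ to a test with two generators $\mathsf a,\mathsf b$ and two-bit labels, such that
\begin{itemize}
\item if $u\in\mathcal U$, then in some model all elements pass;
\item if $u\notin\mathcal U$, then in every model at least a fraction $(|u|+2)^{-c}$ of the elements fail.
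\end{itemize}
\label{th:gap}
\end{theorem}

\begin{remark}
If $\mathcal U$ is decidable in polynomial time, the theorem is trivial: output a constant circuit. This is the only case needed for Theorem~\ref{th:irr} when $\alpha$ is algebraic.
\label{rk:elementary}
\end{remark}

A {\it statement} is a triple $u=(y',j,a)$, where $y'$ is a string and $0\leq a\leq2^j$. We write $j$ in unary and $a$ in binary. The statement is {\it true} if $(y',(a+1)/2^j)\in W$. Apply Theorem~\ref{th:gap} to the set of true statements. Let $T(u)\geq1$ bound the total length of the words in the test for $u$, with $T$ a fixed polynomial in $|u|$, and put $g(u)=T(u)(|u|+2)^c$. A {\it record} is a pair $(u,i)$ with $1\leq i\leq g(u)$.

We shall count the heavy points along binary trees. A tree vertex with $2^j$ points below it, $a$ of them heavy, asserts $(y,j,a)$. It supplies $g(u)$ elements to a model of the corresponding test. This makes the number of false assertions at most a constant times the number of defects.

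\subsection{The local class}

Each condition below concerns walks of bounded length from one point, and is imposed only where all the arrows it mentions exist. Such conditions define a local class. A colour is a tuple of finitely many marks and symbols, one of which is an unrestricted light/heavy mark. All strings end with an end marker. Let $L=2^{j_0}$ be a number to be chosen later, bounded by a polynomial in $|y|$.

\smallskip
{\it Leaves.} Every point has both slots of an arrow $\mathsf f$, except that points marked first have no incoming slot and points marked last have no outgoing slot. We forbid $\mathsf f$-walks with $L$ steps, and $\mathsf f$-walks from a first to a last point with fewer than $L$ points. So all the points are partitioned into $\mathsf f$-paths, called {\it leaves}. A leaf has at most $L$ points, and exactly $L$ if it has no defect.

\smallskip
{\it Blocks.} Independently of the leaves, some points are marked as {\it cells}. Cells are joined by arrows $\sE$ (east) and $\sN$ (north). Each of the four sides of a cell may be marked as a border, and the cell has the slot in that direction exactly when it is not so marked. We require that $\sE$ and $\sN$ commute, that $\sE$ preserves the north and south marks, and that $\sN$ preserves the east and west marks.

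A {\it corner} is a cell $z$ with south and west borders, and its {\it block} is the set of all cells $\sN^j\sE^iz$ with $i,j\geq0$. Different blocks are disjoint, since the corner is recovered by going south and then west. A block or leaf is {\it intact} if none of its points has a defect, and {\it damaged} otherwise. An intact block is a rectangle. Indeed, its bottom row and its columns end at borders by injectivity, and commutation joins adjacent columns and makes their heights equal.

As in the standard encoding of computations by tilings, we require the rows to be successive configurations of a fixed Turing machine, which starts on the data in the bottom row and has accepted in the top row. These data are written on several tracks, described next. The machine checks their format, including the positions of the slots.

\smallskip
{\it Trees.} One track holds the record $((y',j,a),i)$ of the block. Two more tracks hold the records of its children. The machine checks that one of the following holds:
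\begin{itemize}
\item $i>1$, and there is one child, with record $((y',j,a),i-1)$;
\item $i=1$, and there are two children, with records $(u_1,g(u_1))$ and $(u_2,g(u_2))$, where $u_1=(y',j-1,\lfloor a/2\rfloor)$ and $u_2=(y',j-1,\lceil a/2\rceil)$;
\item $i=1$, and the corner is marked as a {\it base}; the only child is then a leaf.
\end{itemize}
The cells that hold the record of the block all have an outgoing slot $\sP_1$, or all have an outgoing slot $\sP_2$. The cells that hold the record of the $k$th child have an incoming slot $\sP_k$. These arrows commute with $\sE$, preserve being or not being a corner, and copy the symbol from the first track to the track of the $k$th child. So records are copied correctly between intact blocks.

The first point of a leaf has a slot for an arrow to a base corner, and a base corner has the matching slot. If the leaf has $L$ points, $a$ of them heavy, we require the first track of that block to spell $((y,j_0,a),1)$.

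\smallskip
{\it Tests.} Another track holds the statement $u$ of the block, followed by the words of its test. Each word is preceded by a separator, and its letters are listed in the order of application. The cells of this string form the {\it strip}. They have both slots of three arrows $\mathsf a,\mathsf b,\sV$. The arrows $\mathsf a,\mathsf b$ commute with $\sE$, and preserve the symbol on this track and being or not being a corner. So if such an arrow joins the corners of two intact blocks, the blocks have the same statement, and the arrows of this type join their strips cell by cell.

At a cell $x$ that holds a letter $\mathsf s\in\{\mathsf a^{\pm1},\mathsf b^{\pm1}\}$, we require $\sV x=\mathsf s\,\sE\,\sV\,\sE^{-1}x$. At the other cells of the strip we require $\sV x=x$. Every strip cell $x$ stores a two-bit label, constant along the strip. It also stores the label of $\sV x$ and the truth value of $\sV x=x$. Suppose that a word $w$, applied to a block $z$, visits only intact blocks. By induction, the arrow $\sV$ at the end of $w$ leads to the same position in the block $wz$. So the strip stores the data needed by the test. The machine checks that the words are those of the test for $u$, and that the circuit accepts the stored data.

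\smallskip
The machine runs in time polynomial in $|u|$ on correct data. The signature depends only on $W$. The string $y$ and the number $L$ enter only through the forbidden subnetworks.

\subsection{Networks with few defects}

For $J\geq j_0$, start from the statement $(y,J,\lceil\beta2^J\rceil)$ and split repeatedly, as in the tree conditions, down to level $j_0$. Each resulting statement $(y,j,a)$ has $a\geq\lfloor\beta2^j\rfloor$, so it is true. Replace each statement $u$ by a chain of $g(u)$ blocks, and attach leaves with the required numbers of heavy points.

Take so many copies of this tree that, for each $u$, the blocks with statement $u$ can be identified with disjoint copies of a model in which all elements pass. This defines the labels and the arrows $\mathsf a,\mathsf b,\sV$. The number of cells needed per tree is at most
$$
\sum_{j\geq j_0}2^{J-j}(|y|+j+2)^{C_1},
$$
where $C_1$ depends only on $W$. This is at most $2^J$ for a suitable $L=2^{j_0}\leq(|y|+2)^{O(1)}$. So we can place the cells injectively on the points of the leaves. The only defects are the $O(|y|+J)$ outgoing slots of the record in the top block of each tree. Letting $J\to\infty$ proves (a).

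\subsection{The lower bound}

Let $N\in\cC$ and $D=\df(N)$. There are at most $D$ damaged blocks and at most $D$ damaged leaves.

For a false statement $u$, let $X_u$ be the set of intact blocks with this statement. Let $k_u$ be the number of arrows $\mathsf a,\mathsf b$ from their corners to corners of damaged blocks. By injectivity, $\sum_uk_u\leq2D$. Complete $\mathsf a$ and $\mathsf b$ to permutations of $X_u$ by adding $k_u$ arrows. A block passes the test unless one of the words, applied to it, uses an added arrow. So at most $T(u)k_u$ blocks fail, and Theorem~\ref{th:gap} gives
\begin{equation}
|X_u|\leq g(u)k_u.
\label{eq:false}
\end{equation}

Consider the graph on blocks and leaves given by the parent arrows into corners. Its degrees are bounded by an absolute constant. In this graph, $X_u$ splits into maximal chains. By (\ref{eq:false}), at most $k_u$ of them have the full length $g(u)$. Every shorter chain is adjacent to a damaged block. So there are $O(D)$ chains with false statements in total, and at most three edges leave each of them. Call a leaf {\it good} if it is intact, and a block good if it is intact and its statement is true. We conclude that $O(D)$ edges join good vertices to the other vertices.

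Take a component of good vertices that contains a leaf. Levels and chain indices increase towards the parent, so it is a rooted tree. The parent edge of its top leaves the component. Let $k$ other edges leave it, each towards a missing child. If the component is a single leaf, it has $L$ points and $k=0$.

Otherwise all its statements have first entry $y$, inherited from a base block. Let its top statement be $(y,j,a)$. Since it is true, $a/2^j>\beta-2^{-j}$. Let $(j_i,a_i)$, $1\leq i\leq k$, be the level and count that the parent records for the $i$th missing child; for a missing leaf, take those of its base block. Splitting is always as even as possible, so $a_i\leq a2^{j_i-j}+1$. The leaves of the component contain $m=2^j-\sum_i2^{j_i}$ points, of which
$$
a-\sum_ia_i\geq\frac{a}{2^j}\,m-k\geq\beta m-(k+1)
$$
are heavy.

The sum of $k+1$ over all components is $O(D)$, and the damaged leaves contain at most $LD$ points. Hence $h(N)\geq\beta|N|-O(LD)$, and $|N|$ is a sum of $O(LD)$ terms $\pm2^j$. The implicit constants are absolute, which proves (b). \qed

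\section{Proof of Theorem~\ref{th:gap}}
\label{sc:gap}

Our tests are a labelled form of the subgroup tests of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV}, who showed how to obtain such tests from non-local games. Their reduction uses separate generators for every question, and its loss is exponential in the answer length. We follow their idea but need polynomial size and an inverse polynomial gap. To this end we store the random seed of the game in the model, and compare the seeds that give the same question by sorting them. The sortedness check is a variant of the one in~\cite{EKKRV}.

Below, $\poly$ denotes a quantity bounded by a polynomial in $|u|$. For a matrix $A$, let $\|A\|^2$ be the normalised trace of $A^*A$. A {\it measurement} is a family of orthogonal projections with sum $I$.

\subsection{Games}

We use the theorem of Bowen, Chapman and Vidick~\cite[Theorem 2.31]{BCV}, applied to a machine that halts exactly when $u\in\mathcal U$. We pad all answers to a common length with ignored bits.

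It assigns to $u$ a game of the following form. A uniformly random seed $r\in\{0,1\}^\rho$ determines two questions $x=q(r,0)$ and $x'=q(r,1)$. A predicate accepts or rejects a pair of answers $\gamma,\gamma'\in\mathbb F_2^\Lambda$ to these questions. For each question, some answer positions are {\it readable}. Once the questions and the readable bits are fixed, the accepted pairs form an affine subspace, possibly empty. We have $\rho,\Lambda\leq\poly$, and all these data are computable in time $\poly$.

A {\it strategy} assigns to each question $x$ a measurement $(P^x_\gamma)_\gamma$, all on one finite-dimensional space. It answers $(\gamma,\gamma')$ with probability $\|P^x_\gamma P^{x'}_{\gamma'}\|^2$. The theorem states the following.
\begin{itemize}
\item If $u\in\mathcal U$, some strategy is accepted with probability 1, and its $P^x_\gamma$ are the joint spectral projections of signed permutation matrices $U_{x,1},\ldots,U_{x,\Lambda}$. These matrices are involutions, are diagonal at readable positions, and commute whenever their questions are equal or can be asked together.
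\item If $u\notin\mathcal U$, every strategy is accepted with probability at most $1/2$.
\end{itemize}

We need two more facts. By de la Salle~\cite[Theorem 1.2]{dlS}, if positive semidefinite matrices $M_\gamma$ have sum $I$ and $\sum\|M_\gamma\|^2>1-\xi$, then some measurement on the same space satisfies $\sum\|M_\gamma-P_\gamma\|^2<9\xi$. By Bene\v s~\cite{Ben}, every permutation of $\{0,1\}^m$ is a product of $2m-1$ permutations, each of which changes at most one coordinate of any vector.

\subsection{The test}

We first allow $\poly$ generators and label bits. Identify the pairs $\omega=(r,\text{side})$ with the integers in $\mathcal I=\{0,\ldots,2^{\rho+1}-1\}$. The label of $z$ contains an {\it address} $(\iota,\omega,\theta)\in\{0,1\}\times\mathcal I\times\mathcal I$, which has $m=2\rho+3$ bits. It also contains a {\it system} of equations $c^l\cdot\gamma=b^l$, $1\leq l\leq2\Lambda$, in an unknown $\gamma\in\mathbb F_2^{2\Lambda}$.

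There are generators $\tau_0,\ldots,\tau_{m-1}$, one for each address bit. Here $\tau_0$ belongs to $\iota$, and we write $\tau$ for the one that belongs to the side bit of $\omega$. There are also generators $A_1,\ldots,A_\Lambda$ and $s_{l,i}$ for $1\leq l,i\leq2\Lambda$. Finally, there are {\it routes} $g,h_0,\ldots,h_{\rho+1}$, each a product of $2m$ generators of its own. Put
$$
B_i=g^{-1}A_ig,\qquad \mathrm{key}(z)=q(\omega(gz)),\qquad C_i=A_i,\qquad C_{\Lambda+i}=\tau A_i\tau.
$$
Order the questions lexicographically. An element $z$ passes if the following hold for all indices.
\begin{enumerate}[(T1)]
\item $\tau_i^2z=z$ and $\tau_i\tau_jz=\tau_j\tau_iz$. The address of $\tau_iz$ is that of $z$ with bit $i$ flipped.
\item $A_iz$ has the same $\omega$ and $\theta$ as $z$, and $A_i\tau_0z=\tau_0A_iz$. Both $A_i$ and $g$ commute at $z$ with the flips of the bits of $\theta$.
\item Each factor of each route maps $z$ to one of $z,\tau_1z,\ldots,\tau_{m-1}z$.
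\item Let $t=\theta(z)\bmod2^k$. Then $\theta(h_kz)=\theta(z)$ and $\omega(h_kz)\equiv\omega(z)+t\pmod{|\mathcal I|}$. If $\omega(z)+t\in\mathcal I$, then $\mathrm{key}(z)\leq\mathrm{key}(h_kz)$, and in case of equality $B_ih_kz=h_kB_iz$.
\item $C_i^2z=z$ and $C_iC_jz=C_jC_iz$, and $C_iz$ has the same system as $z$. Moreover,
$$s_{l,i}z=C_i^{c^l_i}z,\qquad s_{l,1}\cdots s_{l,2\Lambda}z=\tau_0^{b^l}z.$$
\item The system is consistent. Its solutions, read as answers to $q(\omega(z))$ and to the other question of the same seed, all have the same readable bits and are all accepted.
\end{enumerate}
For (T6) it suffices to check an affine basis of the solution space. So the test can be constructed in polynomial time. For $c\in\mathbb F_2^{2\Lambda}$ write $C^c=C_1^{c_1}\cdots C_{2\Lambda}^{c_{2\Lambda}}$.

Let $u\in\mathcal U$. Take $X=Z\times\mathcal I\times\mathcal I$, where $Z$ is the set of signed basis vectors of the perfect strategy and $\iota$ is the sign. Let the $\tau_i$ be the flips, and let $A_i(\zeta,\omega,\theta)=(U_{q(\omega),i}\zeta,\omega,\theta)$. Let $g$ permute the coordinate $\omega$ so that the keys are nondecreasing, and let $h_k$ be the shift in (T4). By the theorem of Bene\v s, (T1)--(T4) can be satisfied.

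The vectors $c$ with $C^cz\in\{z,\tau_0z\}$ form a subspace. Take a basis $c^l$ of it, padded with zeros, and define $b^l$ by $C^{c^l}z=\tau_0^{b^l}z$. Make the same choice throughout each orbit of the commuting $C_i$. Then the formula in (T5) defines permutations $s_{l,i}$, and (T5) holds. The solutions of the system are exactly those $\gamma$ for which the joint spectral projection $\mathbb E_c(-1)^{c\cdot\gamma}C^c$ does not annihilate $\zeta$. These answers have positive probability, so they are accepted. Their readable bits agree because the readable matrices are diagonal. Thus all elements pass.

\subsection{From a model to a strategy}

Suppose that a fraction $\eps$ of the elements of a model $X$ fail. {\it Almost all} will mean all but a fraction $\poly\cdot\eps$. Words act as permutations, so a property of almost all $z$ also holds at $wz$ for almost all $z$. For the same reason, after modifying the model on a fraction $\poly\cdot\eps$ of its elements, almost all elements still pass.

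\smallskip
{\it Step 1: coordinates.} Write $\mathrm{ad}(z)$ for the address and $\tau^c=\prod_i\tau_i^{c_i}$. For $b\in\mathbb F_2^m$, let $Z_b=\mathrm{ad}^{-1}(b)$ and $\pi_b(z)=\tau^{\mathrm{ad}(z)+b}z$. Let $X_b$ be the set of $z$ such that
$$
\pi_b(z)\in Z_b,\qquad\tau^{\mathrm{ad}(z)+b}\pi_b(z)=z,\qquad\pi_b(\tau_iz)=\pi_b(z)\ \text{ for all }i.
$$
For uniformly random $b$, the vector $\mathrm{ad}(z)+b$ is independent of $z$. So (T1) gives $\mathbb E_b|X\setminus X_b|\leq\poly\cdot\eps|X|$. The map $(\pi_b,\mathrm{ad})$ embeds $X_b$ into $Z_b\times\mathbb F_2^m$, and the latter set has expected size $|X|$. Hence, for some $b$, this map identifies almost all of $X$ with almost all of $Z_b\times\mathbb F_2^m$.

Transport the model along this map, completing partial injections to permutations. We may now assume that $X=Z\times\mathcal I\times\mathcal I$, where $Z=Z_b\times\{0,1\}$, with the true addresses and flips. By (T2), after another modification each $A_i$ preserves $(\omega,\theta)$ and commutes with $\tau_0$ everywhere. So it acts on each fibre $Z\times\{(\omega,\theta)\}$ as a signed permutation matrix. Let $\zeta(z)$ be the coordinate of $z$ in $Z$. By (T3), the routes preserve $\zeta$ at almost all $z$.

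\smallskip
{\it Step 2: the matrices depend only on the question.} Let
$$
\Phi(z)=\big(\mathrm{key}(z),\zeta(B_1z),\ldots,\zeta(B_\Lambda z)\big).
$$
Write $\Phi\preceq\Phi'$ if the key of $\Phi$ is smaller or $\Phi=\Phi'$. This relation is transitive. By (T2), flipping a bit of $\theta$ preserves $\Phi$ at almost all $z$. Changing the bits one at a time, we find a function $\Phi_0$ with $\Phi(\zeta,\omega,\theta)=\Phi_0(\zeta,\omega)$ for almost all elements.

For a given $\zeta$, call a pair $\omega\leq\omega'$ {\it wrong} if $\Phi_0(\zeta,\omega)\not\preceq\Phi_0(\zeta,\omega')$. By (T3) and (T4), for each $k$, only a fraction $\poly\cdot\eps$ of the triples $(\zeta,\omega,t)$ with $0\leq t<2^k$ give a wrong pair $(\omega,\omega+t)$. Call $(\zeta,\omega)$ {\it typical} if, for every $k\leq\rho+1$, the element $\omega$ lies in fewer than $2^k/4$ wrong pairs with difference less than $2^k$. By Markov's inequality, almost all $(\zeta,\omega)$ are typical.

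Let $(\zeta,\omega)$ and $(\zeta,\omega')$ be typical, with $2^{k-1}\leq\omega'-\omega<2^k$. Some element of $[\omega,\omega']$ forms a wrong pair with neither end. So $\Phi_0(\zeta,\omega)\preceq\Phi_0(\zeta,\omega')$, and the two values are equal if their keys are equal. Substituting $gz$ for $z$, we see that $\zeta(A_iz)$ agrees, for almost all $z$, with a function of $\zeta(z)$ and $q(\omega(z))$.

For each question $x$, choose a random fibre with $q(\omega)=x$, and let $U_{x,i}$ be the matrices of the $A_i$ on it. For some outcome of these choices,
\begin{equation}
\zeta(A_iz)=U_{q(\omega(z)),i}\,\zeta(z)\quad\text{for all $i$ and almost all $z$.}
\label{eq:consistent}
\end{equation}

\smallskip
{\it Step 3: rejected answers have small weight.} By (T5), for all $c$ and $i$, we have $C^cC_iz=C^{c+e_i}z$ for almost all $z$, where $e_i$ is the $i$th unit vector. Fix $l$ and put $y_i=s_{l,i+1}\cdots s_{l,2\Lambda}z$. For almost all $z$, with $c^l$ and $b^l$ read at $z$, we have $y_{i-1}=C_i^{c_i^l}y_i$ and $y_0=\tau_0^{b^l}z$. If $(c,z)$ is uniform, then so is $(c+\sum_{j<i}c^l_je_j,\,y_i)$. Applying the first identity to these pairs in turn gives
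\begin{equation}
C^{c+c^l}z=\tau_0^{b^l}C^cz\quad\text{for almost all }(c,z).
\label{eq:shift}
\end{equation}

On a given fibre, let $f(c)$ be the matrix of $C^c$, and let $\hat f(\gamma)=\mathbb E_c(-1)^{c\cdot\gamma}f(c)$. For a basis vector $\zeta$, Parseval's identity gives
$$
\mathbb E_c\big|f(c+c^l)\zeta-(-1)^{b^l}f(c)\zeta\big|^2=4\sum_{\gamma:\ c^l\cdot\gamma\neq b^l}|\hat f(\gamma)\zeta|^2,
$$
and also $\sum_\gamma|\hat f(\gamma)\zeta|^2=1$. At a passing element, every rejected $\gamma$ violates one of the equations, by (T6). Summing over $l$, averaging over $\zeta$ and the fibre, and using (\ref{eq:shift}), we get
\begin{equation}
\mathbb E\sum_{\gamma\text{ rejected}}\|\hat f(\gamma)\|^2\leq\poly\cdot\eps.
\label{eq:rejected}
\end{equation}

\smallskip
{\it Step 4: rounding.} For $c\in\mathbb F_2^\Lambda$ let $f_x(c)=\prod_iU_{x,i}^{c_i}$, and put $M^x_\gamma=\hat f_x(\gamma)^*\hat f_x(\gamma)$. These matrices have sum $I$. They are the Fourier coefficients of $c\mapsto\mathbb E_{c'}f_x(c')^*f_x(c'+c)$. So, by (T5), (\ref{eq:consistent}) and Parseval's identity, $\xi_x=\sum_\gamma\|M^x_\gamma-\hat f_x(\gamma)\|^2$ has mean at most $\poly\cdot\eps$, where $x=q(\omega)$ for uniform $\omega$.

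Since $\sum_\gamma\|\hat f_x(\gamma)\|^2=1$, we have $\sum_\gamma\|M^x_\gamma\|^2\geq1-2\sqrt{\xi_x}$. The theorem of de la Salle gives measurements $P^x$ with
$$
\mathbb E\sum_\gamma\|P^x_\gamma-\hat f_x(\gamma)\|^2\leq\poly\cdot\sqrt\eps.
$$
Thus the unitary matrices $p_x(c)=\sum_\gamma(-1)^{c\cdot\gamma}P^x_\gamma$ satisfy $\mathbb E\|p_x(c)-f_x(c)\|^2\leq\poly\cdot\sqrt\eps$. Let $x'$ be the other question of the seed; it has the same distribution as $x$. By (\ref{eq:consistent}),
$$
\mathbb E\|p_x(c)p_{x'}(c')-f(c,c')\|^2\leq\poly\cdot\sqrt\eps.
$$
The Fourier coefficients of $p_x(c)p_{x'}(c')$ are $P^x_\gamma P^{x'}_{\gamma'}$. By Parseval's identity and (\ref{eq:rejected}), the strategy $P$ is rejected with probability at most $\poly\cdot\sqrt\eps$. If $u\notin\mathcal U$, this probability is at least $1/2$, and so $\eps\geq1/\poly$.

\subsection{Two generators}

Pad the test so that it has $p$ generators $\sigma_0,\ldots,\sigma_{p-1}$ and $p$ label bits. In a model with generators $\mathsf a,\mathsf b$ and two-bit labels, let $Y$ be the set of elements whose first bit is 1. Interpret $\sigma_i$ as $\mathsf a^{-i}\mathsf b\mathsf a^i$, and the $i$th label bit of $z$ as the second bit of $\mathsf a^iz$. The new test checks that $\mathsf a^iz\in Y$ for some $0\leq i<p$. If $z\in Y$, it also checks that all $\sigma_iz$ lie in $Y$ and that $z$ passes the old test.

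An old model $X$ in which all elements pass gives a new one on $X\times\mathbb Z_p$, with $\mathsf a(z,i)=(z,i+1)$, $\mathsf b(z,i)=(\sigma_iz,i)$ and $Y=X\times\{0\}$. Conversely, suppose that a fraction $\eps\leq1/2$ of a new model $X$ fails. Then $|Y|\geq|X|/(2p)$, and each $\sigma_i$ becomes a permutation of $Y$ after at most $\eps|X|$ changes. In the resulting model on $Y$, at most a fraction $\poly\cdot\eps$ of the elements fail the old test. So again $\eps\geq1/\poly$ when $u\notin\mathcal U$. \qed

\end{document}
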